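# A strictly convex and smooth Banach space with numerical index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over both the real and the complex field, we construct infinite-dimensional Banach spaces that are midpoint locally uniformly rotund and Gâteaux smooth, and on which every continuous polynomial has numerical radius equal to its norm. This settles the question of Kadets, Martín, Merí and Payá whether a space with numerical index one can be strictly convex or smooth. It also shows that $\mathbb R$ is not the only real space whose polynomial numerical index of order two equals one, which solves a problem of Kadets, Martín and Payá. Every separable Banach space is almost isometric to a complemented subspace of such a space.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, with unit ball $B_X$ and unit sphere $S_X$. Put $\mathbb T=\{\theta\in\mathbb K:|\theta|=1\}$. For a continuous polynomial $P:X\to X$, let
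$$\|P\|=\sup_{x\in B_X}\|Px\|,\qquad \nu(P)=\sup\{|f(Px)|:\ x\in S_X,\ f\in S_{X^*},\ f(x)=1\}.$$
The *polynomial numerical index* $n^{(d)}(X)$ is the infimum of $\nu(P)$ over $d$-homogeneous $P$ of norm one [3]. The *numerical index* is $n(X)=n^{(1)}(X)$. By [7], a linear operator $T$ satisfies
$$\nu(T)=\|T\|\iff \max_{\theta\in\mathbb T}\|I+\theta T\|=1+\|T\|. \tag{1}$$

The space $X$ has the *Daugavet property* if $\|I+T\|=1+\|T\|$ for all rank-one operators $T$. It is *midpoint locally uniformly rotund* (MLUR) if $x\in S_X$ and $\|x\pm h_i\|\to1$ imply $\|h_i\|\to0$. MLUR spaces are strictly convex.

### The problems and previous results

**Problem A** (the main question of [10]). Can a Banach space of dimension greater than one with $n(X)=1$ be strictly convex, or smooth?

Kadets, Martín, Merí and Payá [10] excluded both possibilities for spaces with the Radon–Nikodým property. They also excluded both for real lush spaces, a class containing the standard real examples with numerical index one. They constructed a strictly convex *incomplete* normed space with numerical index one, but its completion is not strictly convex.

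For complex scalars, smoothness alone can be deduced from classical facts: $L^1/H^1_0$ is smooth by uniqueness of dual extremal functions [8, Ch. 8], and its dual $H^\infty$ has numerical index one (see [12]). This says nothing about real scalars or about strict convexity.

The closest recent result is due to Dantas, Kaasik and Perreau [4]. They renormed $L_1[0,1]$ to be weakly MLUR and smooth, with both the space and its dual having the Daugavet property. This gives $\nu(T)=\|T\|$ for weakly compact $T$. They do not consider the numerical index, and Section 6 shows that it is less than one for their space. They prove that their norm is not MLUR, and they record the existence of an MLUR space with the Daugavet property as open.

**Problem B** ([12, Problem 44]). Is $\mathbb R$ the only real Banach space with $n^{(2)}(X)=1$?

The answer is yes among finite-dimensional spaces (Lee [16]). It is also yes among spaces with absolute norm that are Asplund or have the Radon–Nikodým property [18], and among spaces with a 1-unconditional basis [17]. The real spaces $c_0$, $\ell_1$ and $\ell_\infty$ have $n^{(2)}=1/2$ [15].

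### The new result

**Theorem.** *Let $Y$ be a separable Banach space over $\mathbb K$ and let $0<\varepsilon\le1$. There is an infinite-dimensional separable Banach space $X$ over $\mathbb K$ with the following properties.*

1. *$X$ is MLUR and Gâteaux smooth.*
2. *$\nu(P)=\|P\|$ for every continuous polynomial $P:X\to X$, homogeneous or not. In particular, $n(X)=1$ and $n^{(d)}(X)=1$ for every $d$.*
3. *$n(X^*)=1$, and both $X$ and $X^*$ have the Daugavet property.*
4. *$X$ contains $Y$, with $\|y\|_Y\le\|y\|\le(1+\varepsilon)\|y\|_Y$ for $y\in Y$, and there is a projection onto $Y$ of norm at most $1+\varepsilon$.*

So both parts of Problem A have a positive answer, simultaneously and over either field. Problem B has a negative answer, for all degrees at once. The MLUR question recorded in [4] is answered as a by-product.

Part 1 is sharp in the usual scale of rotundity and smoothness properties. By [10], a space of dimension greater than one with numerical index one has no weakly locally uniformly rotund points and is not Fréchet smooth, and its dual is neither smooth nor strictly convex.

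### Method

The construction shares its broad outline with [4]. There, rotundity is produced by a weak coupling inside an $L_1$-sum, where a strict triangle inequality in one term cannot be cancelled by the other terms. Slowly varying cutoffs, obtained by averaging along orbits of a transformation, then split any vector into pieces on which the coupling to the rest of the space is negligible.

To handle all operators, we need each piece to be almost a *spear vector*, that is, a unit vector $s$ with $\max_\theta\|s+\theta y\|=1+\|y\|$ for every $y$ (see [11]). We obtain such pieces from cutoffs that vary slowly under dilations.

Several other ingredients have precedents. The formula for adjoining the pieces has the form of a twisted sum [14]. It makes the old space a semi-$L$-summand in the sense of Lima [19]. Inductively adjoining vectors that average to a given vector goes back to Bourgain–Rosenthal and Kadets–Werner [2, 13]. The two perturbations in Section 3 are standard renorming devices [5].

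Besides (1), the proof uses two classical theorems.

* **Bishop–Phelps–Bollobás** [1]. For each $\xi>0$ there is $\kappa>0$ with the following property. If $s\in B_X$, $f\in S_{X^*}$ and $\operatorname{Re}f(s)>1-\kappa$, then there are $s'\in S_X$ and $f'\in S_{X^*}$ with $f'(s')=1$, $\|s-s'\|<\xi$ and $\|f-f'\|<\xi$.
* **Local reflexivity** [9]. For finite-dimensional $F\subset X^{**}$ and $\xi>0$, there is a linear map $U:F\to X$ that fixes $F\cap X$ pointwise and satisfies $(1-\xi)\|z\|\le\|Uz\|\le(1+\xi)\|z\|$ for $z\in F$.

## 2. A twisted extension

Put $\psi(t)=\max(t,0)^3$. This is a $C^2$ function.

**Lemma 1.** *For $\zeta\in\mathbb C$ with $|\zeta|\le1$, the function*
$$F_\zeta(z)=|z|\,\psi(\log|z|+2)-\operatorname{Re}(\zeta z)\,\psi(\log|z|),\qquad F_\zeta(0)=0,$$
*is convex on $\mathbb C$.*

*Proof.* The function vanishes near $0$, so it is $C^2$. After a rotation we may assume $\zeta\in[0,1]$. For $z=e^{t+i\varphi}$ we have $F_\zeta=e^tg$, where $g=\psi(t+2)-\zeta\psi(t)\cos\varphi$. In the orthonormal polar frame, the Hessian is $e^{-t}\begin{pmatrix}A&B\\B&C\end{pmatrix}$, where
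$$\begin{aligned}
A&=g_t+g_{tt}=(\psi'+\psi'')(t+2)-\zeta(\psi'+\psi'')(t)\cos\varphi,\\
B&=g_{t\varphi}=\zeta\psi'(t)\sin\varphi,\\
C&=g+g_t+g_{\varphi\varphi}=\psi(t+2)+\psi'(t+2)-\zeta\psi'(t)\cos\varphi.
\end{aligned}$$
For $t\le0$ we have $B=0$ and $A,C\ge0$. For $t>0$ we have $A\ge12t$, $C\ge t^3$ and $B^2\le9t^4$. So the Hessian is positive semidefinite everywhere. ∎

Let $c_{00}$ be the space of finitely supported $\mathbb K$-valued sequences, with unit vectors $e_j$.

**Lemma 2.** *For each $0<\delta<1$ there are an integer $k$, a norm $q$ on $c_{00}$, and a map $\omega:c_{00}\to\mathbb K$ with $\omega(\lambda a)=\lambda\omega(a)$ for $\lambda\in\mathbb K$, such that the following hold for all $a,b\in c_{00}$.*

* **(a)** $|\omega(a)|\le q(a)\le2k\|a\|_\infty$.
* **(b)** $|\omega(a)+\omega(b)-\omega(a+b)|\le q(a)+q(b)-q(a+b)$.
* **(c)** *For every $j$, with $a'=a-a_je_j$,*
$$\big|q(a)-q(a')-|a_j|\big|+|\omega(a)-\omega(a')-a_j|\le\delta q(a).$$
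* **(d)** *Every set of $k$ indices contains a $j$ with $|a_j|\le\delta q(a)$.*

*Proof.* Let $L\ge6$ be large and let $k=\lceil e^L\rceil$. Define
$$\alpha(r)=L^{-3}\psi(L+\log r),\qquad \beta(r)=L^{-3}\psi(L-2+\log r),$$
with $\alpha(0)=\beta(0)=0$. Both functions vanish on $[0,e^{-L}]$. On $[0,1]$ they satisfy
$$0\le\beta\le\alpha\le1,\qquad 0\le r\alpha'(r)\le 3/L,\qquad 0\le r\beta'(r)\le3/L.$$

Let $\sigma(a)$ be the sum of the $k$ largest numbers $|a_j|$; this is a norm. For $\tau>0$ put
$$U_a(\tau)=\sum_j|a_j|\,\alpha(|a_j|/\tau),\qquad W_a(\tau)=\sum_ja_j\,\beta(|a_j|/\tau).$$
Set $q(0)=\omega(0)=0$, and for $a\ne0$ set
$$q(a)=\tfrac6L\sigma(a)+U_a(\sigma(a)),\qquad \omega(a)=W_a(\sigma(a)).$$
Then $q(\lambda a)=|\lambda|q(a)$, $\omega(\lambda a)=\lambda\omega(a)$ and $|\omega|\le q$.

Suppose $\tau\ge\sigma(a)>0$. Fewer than $k$ indices satisfy $|a_j|>e^{-L}\tau$, since otherwise $\sigma(a)>\tau$. The moduli of these coordinates therefore sum to at most $\sigma(a)$. Only these coordinates contribute to $U_a(\tau)$, $W_a(\tau)$ and their derivatives. Hence
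$$|U_a'(\tau)|\le 3/L,\qquad |W_a'(\tau)|\le3/L\qquad(\tau\ge\sigma(a)), \tag{2}$$
and
$$\tfrac6L\sigma(a)\le q(a)\le2\sigma(a). \tag{3}$$
This proves (a). Among any $k$ indices, one satisfies $|a_j|\le\sigma(a)/k\le Le^{-L}q(a)/6$. This gives (d) for large $L$.

For (b), we may assume that $a$, $b$ and $a+b$ are nonzero, as the other cases are immediate. Fix $\zeta\in\mathbb T$. By Lemma 1, the function
$$G(z)=|z|\alpha(|z|)-\operatorname{Re}(\zeta z)\beta(|z|)=L^{-3}e^{2-L}F_\zeta(e^{L-2}z)$$
is convex. Consequently
$$H(a,\tau)=\tfrac6L\tau+\sum_j\tau G(a_j/\tau)=\tfrac6L\tau+U_a(\tau)-\operatorname{Re}\zeta W_a(\tau)$$
is subadditive on $c_{00}\times(0,\infty)$. By (2), it is nondecreasing in $\tau$ for $\tau\ge\sigma(a)$. Therefore
$$H(a+b,\sigma(a+b))\le H(a+b,\sigma(a)+\sigma(b))\le H(a,\sigma(a))+H(b,\sigma(b)).$$
So $q-\operatorname{Re}\zeta\omega$ is subadditive for every $\zeta\in\mathbb T$, which is (b). In particular, $q$ is a norm.

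For (c), let $a\neq0$ and $r=|a_j|/\sigma(a)$. We have $0\le\sigma(a)-\sigma(a')\le|a_j|$. Apply (2) to $a'$ on the interval $[\sigma(a'),\sigma(a)]$; this step is unnecessary if $a'=0$. It follows that the left side of (c) is at most
$$|a_j|\left(\tfrac{12}L+2(1-\beta(r))\right). \tag{4}$$
If $r\le L^{-2}$, then $|a_j|\le q(a)/(6L)$ by (3), so (4) is at most $q(a)/L$. If $r>L^{-2}$, then $\beta(r)\ge\beta(L^{-2})$ and $|a_j|\,\beta(L^{-2})\le q(a)$. Moreover,
$$\beta(L^{-2})=\left(1-\frac{2+2\log L}{L}\right)^3\longrightarrow1\qquad(L\to\infty).$$
In both cases (4) is at most $\delta q(a)$ once $L$ is large, uniformly in $a$ and $j$. ∎

**Lemma 3.** *Let $(E,p)$ be a normed space, let $u\in E$ satisfy $p(u)\le1$, and let $q,\omega$ be as in Lemma 2. Then*
$$\tilde p(x+a)=p(x-\omega(a)u)+q(a)\qquad(x\in E,\ a\in c_{00})$$
*is a norm on $E\oplus c_{00}$ that extends $p$, and $p(x)\le\tilde p(x+a)$. The vectors $b_j=u+e_j$ satisfy $\tilde p(b_j)\le1/(1-\delta)$. For $y=x+a$,*
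$$(1+\delta)\,\tilde p(b_j+y)\ge(1-\delta)\,\tilde p(y)+|1+a_j|-|a_j|. \tag{5}$$

*Proof.* Homogeneity and definiteness are clear. The triangle inequality follows from (b), and $p(x)\le\tilde p(x+a)$ follows from (a).

We have $\tilde p(y-a_jb_j)=p\big(x-(a_j+\omega(a'))u\big)+q(a')$. So (c) gives
$$\big|\tilde p(y)-\tilde p(y-a_jb_j)-|a_j|\big|\le\delta\,\tilde p(y).$$
Taking $y=b_j$ bounds $\tilde p(b_j)$. Applying the same estimate to $b_j+y$ and to $y$ gives
$$(1+\delta)\tilde p(b_j+y)\ge\tilde p(y-a_jb_j)+|1+a_j|\ge(1-\delta)\tilde p(y)-|a_j|+|1+a_j|.\qquad∎$$

## 3. Construction of the space

### Two perturbations

Let $(E,p)$ be a normed space, $w\in E$ and $0<\eta\le1$. Choose $M\ge1$ with $p(w)^2\le\eta M$. Define
$$p^{\mathrm r}(x)=p(x)+\eta\operatorname{dist}_p(x,\mathbb Kw),\qquad
p^{\mathrm s}(x)=(1+\eta)\inf_{\lambda\in\mathbb K}\big(p(x-\lambda w)^2+M|\lambda|^2\big)^{1/2}.$$
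Both are norms lying between $p$ and $(1+\eta)p$. The lower bound for $p^{\mathrm s}$ follows from $p(x)\le p(x-\lambda w)+|\lambda|p(w)$ and the Cauchy–Schwarz inequality.

For real $t$, using $\lambda\pm t$ in the infimum gives
$$p^{\mathrm s}(x+tw)^2+p^{\mathrm s}(x-tw)^2\le2p^{\mathrm s}(x)^2+8Mt^2.$$
Hence
$$p^{\mathrm s}(x+tw)+p^{\mathrm s}(x-tw)\le2p^{\mathrm s}(x)+8Mt^2\qquad\text{if }p^{\mathrm s}(x)\ge\tfrac12. \tag{6}$$

### The induction

Let $Z_1,Z_2,\dots$ be copies of $c_{00}$. Form the algebraic direct sums
$$E_1=Y,\qquad E_{m+1}=E_m\oplus Z_m,\qquad V=\bigcup_mE_m.$$
Fix a countable dense subset of $Y$. Let $D\subset V$ be the countable set of vectors whose $Y$-component lies in this subset and whose other coordinates have rational real and imaginary parts. Choose $w_m\in D\cap E_m$ so that each element of $D$ occurs for infinitely many odd $m$ and for infinitely many even $m$.

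Let $k_m,q_m,\omega_m$ be given on $Z_m$ by Lemma 2 with $\delta_m=4^{-m}$. Start with $p_1=\|\cdot\|_Y$ and $\eta_1=\varepsilon/4$. Given a norm $p_m$ on $E_m$ and a number $\eta_m$, proceed as follows.

1. Perturb $p_m$ using $w=w_m$ and $\eta=\eta_m$. For odd $m$, put $\|\cdot\|_m=p_m^{\mathrm r}$ and $t_m=\eta_m$. For even $m$, put $\|\cdot\|_m=p_m^{\mathrm s}$, with constant $M_m$, and $t_m=1/(mM_m)$.
2. Put $u_m=w_m$ if $\|w_m\|_m\le1$, and $u_m=0$ otherwise. Using Lemma 3, define
$$p_{m+1}(x+a)=\|x-\omega_m(a)u_m\|_m+q_m(a)\qquad(x\in E_m,\ a\in Z_m).$$
3. Put $\gamma_m=t_m/m$ and $\eta_{m+1}=\min(\eta_m/2,\gamma_m/4)$.

Note that $\gamma_m\le1/m$. Since $e^s\le1+2s$ on $[0,1]$,
$$\prod_{i>m}(1+\eta_i)\le1+\gamma_m,\qquad\prod_{i\ge1}(1+\eta_i)\le1+\varepsilon. \tag{7}$$

### The limit norm

We first describe the norm $N_m$ on $V$ obtained by omitting all perturbations after stage $m$. Define a nonlinear map $R_m:V\to E_m$ and a function $Q_m:V\to[0,\infty)$ recursively. For $x\in E_m$, set $R_mx=x$ and $Q_m(x)=0$. For $i\ge m$, $x\in E_i$ and $a\in Z_i$, set
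$$R_m(x+a)=R_m(x-\omega_i(a)u_i),\qquad Q_m(x+a)=Q_m(x-\omega_i(a)u_i)+q_i(a).$$
Put
$$N_m(y)=\|R_my\|_m+Q_m(y).$$

By induction on $i$, for $y\in V$, $x\in E_m$ and $\lambda\in\mathbb K$,
$$R_m(x+\lambda y)=x+\lambda R_my,\qquad Q_m(x+\lambda y)=|\lambda|Q_m(y). \tag{8}$$
We also have
$$N_m(y)=p_{m+1}(R_{m+1}y)+Q_{m+1}(y), \tag{9}$$
because the two sides agree on $E_{m+1}$ and obey the same recursion afterwards. Thus $N_m\le N_{m+1}\le(1+\eta_{m+1})N_m$.

In particular, $N_m(u_i)\le N_i(u_i)=\|u_i\|_i\le1$ for $i\ge m$. On $E_i\oplus Z_i$ we have
$$N_m(x+a)=N_m(x-\omega_i(a)u_i)+q_i(a).$$
So Lemma 3 shows, by induction on $i$, that $N_m$ is a norm on $V$.

Define $\|y\|=\lim_mN_m(y)$, and let $X$ be the completion of $(V,\|\cdot\|)$. By (7),
$$N_m\le\|\cdot\|\le(1+\gamma_m)N_m. \tag{10}$$

By (8), $N_m(y-x)=\|R_my-x\|_m+Q_m(y)$ for $x\in E_m$. Hence
$$Q_m(y)=N_m(y-R_my)=\operatorname{dist}_{N_m}(y,E_m), \tag{11}$$
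so $Q_m$ is a seminorm. We extend $N_m$ and $Q_m$ continuously to $X$.

For $y,z\in V$, (11) and the triangle inequality give $N_m(y+z)\le\|R_my+R_mz\|_m+Q_m(y)+Q_m(z)$. Equivalently,
$$\|R_my\|_m+\|R_mz\|_m-\|R_my+R_mz\|_m\le N_m(y)+N_m(z)-N_m(y+z). \tag{12}$$

**Proof of part 4.** By (7), $\|y\|_Y\le\|y\|\le(1+\varepsilon)\|y\|_Y$ on $Y$. It follows that $D$ is dense in $X$, so $X$ is separable. It is clearly infinite-dimensional.

By Lemma 3, each coordinate projection $(E_{m+1},\|\cdot\|_{m+1})\to(E_m,\|\cdot\|_m)$ is contractive. So the coordinate projection $\pi:V\to Y$ satisfies $\|\pi y\|_Y\le\|y\|_m\le\|y\|$ for $y\in E_m$. It extends to the required projection on $X$. ∎

## 4. Smoothness and rotundity

This section proves part 1.

### Smoothness

Let $x\in S_X$, and let $f,g\in S_{X^*}$ satisfy $f(x)=g(x)=1$. We show that $f=g$.

Fix $w\in D$ and consider even $m$ with $w_m=w$. For $y\in V$, (8) gives
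$$N_m(y\pm t_mw)=\|R_my\pm t_mw\|_m+Q_m(y).$$
Since $M_mt_m^2=\gamma_m$, inequality (6) yields
$$N_m(y+t_mw)+N_m(y-t_mw)\le2N_m(y)+8\gamma_m$$
whenever $N_m(y)-Q_m(y)>1/2$. By density, the same statement holds for $y\in X$.

Now $N_m(x)\to1$ and $Q_m(x)\le\operatorname{dist}(x,E_m)\to0$, so the statement applies to $x$ for large $m$. By (10),
$$2+t_m\operatorname{Re}(f-g)(w)\le\|x+t_mw\|+\|x-t_mw\|\le(1+\gamma_m)(2+8\gamma_m)\le2+18\gamma_m.$$
Thus $\operatorname{Re}(f-g)(w)\le18/m$ for arbitrarily large $m$. So $\operatorname{Re}(f-g)\le0$ on the dense set $D$, and $f=g$. Hence $X$ is Gâteaux smooth.

### Midpoint local uniform rotundity

**Lemma 4.** *Let $m$ be odd and $x,h\in X$. Put*
$$r=N_m(x-w_m),\qquad\Delta=N_m(x+h)+N_m(x-h)-2N_m(x).$$
*Then $\operatorname{dist}_{N_m}(h,\mathbb Kw_m)\le20r+5\Delta/\eta_m$.*

*Proof.* By continuity we may assume $x,h\in V$. Drop the index $m$ from $N,R,Q,w,\eta$, and put $y=x+h$, $z=x-h$. By (11), $Q(x)\le r$. By (8) and (11),
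$$N(x\pm h)\ge N(Rx\pm h)-Q(x)=\|Rx\pm Rh\|_m+Q(h)-Q(x).$$
Adding the two inequalities gives
$$2N(x)+\Delta\ge2\|Rx\|_m+2Q(h)-2Q(x)=2N(x)+2Q(h)-4Q(x).$$
So $Q(h)\le2r+\Delta/2$, and therefore $Q(y),Q(z)\le3r+\Delta/2$.

On $E_m$ we have $\|\cdot\|_m=p_m+\eta\rho$, where $\rho=\operatorname{dist}_{p_m}(\cdot,\mathbb Kw)$. By (12) and the triangle inequality for $p_m$,
$$\rho(Ry)+\rho(Rz)-\rho(Ry+Rz)\le\Delta/\eta.$$
Also
$$\rho(Ry+Rz)\le N(Ry+Rz-2w)\le Q(y)+Q(z)+2r\le8r+\Delta.$$
Hence $\rho(Ry)\le8r+2\Delta/\eta$. Finally, $h=(y-Ry)+Ry-(x-w)-w$, and $N\le2p_m$ on $E_m$. So
$$\operatorname{dist}_N(h,\mathbb Kw)\le Q(y)+2\rho(Ry)+r\le20r+5\Delta/\eta.\qquad∎$$

Now let $x\in S_X$ and $\|x\pm h_i\|\to1$. The sequence $(h_i)$ is bounded. Fix $w\in D$ with $\|x-w\|\le1/2$, and take an odd $m$ with $w_m=w$. By (10), the quantities $\Delta$ associated with $h_i$ have limit superior at most $2\gamma_m=2\eta_m/m$. Since $\|\cdot\|\le2N_m$, Lemma 4 gives
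$$\limsup_i\operatorname{dist}(h_i,\mathbb Kw)\le40\|x-w\|+20/m.$$
The last term can be dropped, because $m$ can be taken arbitrarily large.

A point $\lambda w$ of $\mathbb Kw$ nearest to $h_i$ has $|\lambda|\le4\|h_i\|$. Hence
$$\operatorname{dist}(h_i,\mathbb Kx)\le\operatorname{dist}(h_i,\mathbb Kw)+4\|h_i\|\,\|x-w\|.$$
Since $w$ can be taken arbitrarily close to $x$, there are scalars $\lambda_i$ with $\|h_i-\lambda_ix\|\to0$. Then $|1\pm\lambda_i|\to1$. The identity $|1+\lambda_i|^2+|1-\lambda_i|^2=2+2|\lambda_i|^2$ gives $\lambda_i\to0$. Thus $h_i\to0$, and $X$ is MLUR.

## 5. Numerical radii

**Proposition 5.** *Let $w\in D\cap B_X$ and $0<\kappa<1$. There are $c\in(1-\kappa,1)$, an integer $k$ and a bounded operator $J:c_0\to X$ such that the vectors $s_j=cw+Je_j$ belong to $B_X$ and satisfy the following for every $y\in X^{**}$.*

* **(i)** *For every $j$, $\ \max_{\theta\in\mathbb T}\|s_j+\theta y\|\ge(1-\kappa)(1+\|y\|)$.*
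* **(ii)** *For every set $\Lambda$ of $k$ indices, $\ \max_{j\in\Lambda}\|s_j+y\|\ge(1-\kappa)(1+\|y\|)$.*

*Proof.* Choose $m$ with $w_m=w$, and write $\delta=\delta_m$, $\gamma=\gamma_m$, $k=k_m$. Take $m$ so large that the numbers
$$c=\frac{1-\delta}{1+\gamma},\qquad c'=\frac{1-3\delta}{(1+\delta)(1+\gamma)}$$
satisfy $cc'>1-\kappa$. Since $\|w\|_m\le\|w\|\le1$, we have $u_m=w$.

Let $b_j=w+e_j$, with $e_j\in Z_m$, and put $s_j=cb_j$. Lemma 3 and (10) give $\|s_j\|\le1$. For $a\in Z_m$, Lemma 2(a) gives
$$\|a\|\le2N_m(a)\le4q_m(a)\le8k\|a\|_\infty.$$
So the map $a\mapsto ca\in Z_m$ extends to a bounded operator $J:c_0\to X$.

Let $y\in V$, and let $a$ be the $Z_m$-component of $R_{m+1}y$. By (9), $q_m(a)\le N_m(y)$. By (8) and (9),
$$N_m(b_j+y)=p_{m+1}(b_j+R_{m+1}y)+Q_{m+1}(y).$$
Therefore (5) gives
$$(1+\delta)N_m(b_j+y)\ge(1-\delta)N_m(y)+|1+a_j|-|a_j|.$$

Replacing $y$ by $\theta y$ replaces $a$ by $\theta a$. For (i), choose $\theta$ with $\theta a_j\ge0$, so that $|1+\theta a_j|-|a_j|=1$. For (ii), take $\theta=1$ and use Lemma 2(d) to find $j\in\Lambda$ with $|1+a_j|-|a_j|\ge1-2\delta N_m(y)$. In both cases,
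$$\|b_j+\theta y\|\ge\frac{1+(1-3\delta)N_m(y)}{1+\delta}\ge c'(1+\|y\|).$$
Applying this to $y/c$ and multiplying by $c$ proves (i) and (ii) for $y\in V$. They extend to $y\in X$ by continuity.

For $y\in X^{**}$, apply local reflexivity to the span of $y$ and the finitely many $s_j$ involved. Use the inequality for $Uy\in X$, and let $\xi\to0$. ∎

The next fact is a special case of the Bogdanowicz–Pełczyński theorem on polynomials on $c_0$ (see [6]). We include the short proof.

**Lemma 6.** *If $\phi$ is a continuous scalar polynomial on $c_0$, then $\phi(e_j)\to\phi(0)$.*

*Proof.* Let $A$ be a bounded $d$-linear form on $c_0$, with $d\ge1$. Let $\epsilon^l_j$ be independent random signs, and let $\theta_j\in\mathbb T$. With all sums taken over $j\le N$,
$$\sum_j\theta_jA(e_j,\dots,e_j)=\mathbb E\,A\Big(\sum_j\epsilon_j^1e_j,\dots,\sum_j\epsilon_j^{d-1}e_j,\sum_j\theta_j\epsilon_j^1\cdots\epsilon_j^{d-1}e_j\Big).$$
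Hence $\sum_{j=1}^\infty|A(e_j,\dots,e_j)|\le\|A\|$. Apply this to each nonconstant homogeneous part of $\phi$. ∎

**Proof of part 2.** We may assume $\|P\|=1$. Let $0<\kappa<1$. Since $D\cap B_X$ is dense in $B_X$, there are $w\in D\cap B_X$ and $g\in S_{X^*}$ with $|g(Pw)|>1-\kappa$. Apply Proposition 5 with a parameter at most $\kappa$, small enough that also $|g(P(cw))|>1-\kappa$.

By Lemma 6, applied to $a\mapsto g(P(cw+Ja))$, some $s=s_j$ satisfies $\|Ps\|>1-\kappa$. By (i), there is $\theta\in\mathbb T$ with
$$\|s+\theta Ps\|\ge(1-\kappa)(2-\kappa)>2-3\kappa.$$
A norming functional $f\in S_{X^*}$ for this vector satisfies
$$\operatorname{Re}f(s)>1-3\kappa,\qquad|f(Ps)|>1-3\kappa.$$
Here $\kappa$ is arbitrary and $P$ is uniformly continuous on $B_X$. The Bishop–Phelps–Bollobás theorem therefore gives $\nu(P)=1$. ∎

**Proof of part 3.** In Proposition 5, $s_j\to cw$ weakly, because $(e_j)$ is weakly null in $c_0$.

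Let $T$ be a norm-one operator on $X^*$, and let $0<\kappa<1$. Choose $f\in S_{X^*}$ and $w\in D\cap B_X$ with $|(Tf)(w)|>1-\kappa$. For large $j$ we have $\|T^*s_j\|\ge|(Tf)(s_j)|>(1-\kappa)^2$. By (i),
$$\max_\theta\|I+\theta T\|\ge\max_\theta\|s_j+\theta T^*s_j\|\ge(1-\kappa)\big(1+(1-\kappa)^2\big).$$
Letting $\kappa\to0$ and using (1), we get $n(X^*)=1$.

Next let $Tg=z(g)f$ be a rank-one operator on $X^*$, where $f\in S_{X^*}$ and $z\in X^{**}$. Then $\|T\|=\|z\|$, and $T^*s=f(s)z$ for $s\in X$. Choose $w\in D\cap B_X$ with $|f(w)-1|<\kappa$. For all large $j$ we have $|f(s_j)-1|<2\kappa$. By (ii), one such $j$ satisfies
$$\|I+T\|\ge\|s_j+f(s_j)z\|\ge(1-\kappa)(1+\|z\|)-2\kappa\|z\|.$$
So $X^*$ has the Daugavet property. Taking adjoints of rank-one operators on $X$ shows that $X$ has it too. ∎

This completes the proof of the Theorem.

## 6. The norm of [4] has numerical index less than one

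The norm of [4] on $L_1[0,1]$ is
$$N(f)=\int\Big(\sum_{k\in\mathbb Z}a_k|f\circ\tau^k|^2\Big)^{1/2},$$
where $\tau$ is an invertible ergodic measure-preserving map, $a_k>0$, $\sum a_k=1$ and $\sum\sqrt{a_k}<\infty$. It is equivalent to $\|\cdot\|_1$.

Take a set $A$ of measure $1/2$ and put $B=A\setminus\tau^{-1}A$. Then $B$ has positive measure by ergodicity, and it is disjoint from $\tau^{-1}B$. The operator $Sf=(\chi_Bf)\circ\tau$ satisfies $N(Sf)=N(\chi_Bf)$, so $\|S\|=1$.

Suppose $\nu(S)=1$. By (1), there are $\theta\in\mathbb T$ and unit vectors $f_i$ with $N(f_i+\theta Sf_i)\to2$. Then $g_i=\chi_Bf_i$ satisfies $N(g_i)\to1$. Minkowski's inequality gives $N(f_i)^2\ge N(g_i)^2+N(f_i-g_i)^2$. So $f_i-g_i\to0$, and $N(g_i+\theta Sg_i)\to2$.

However, $g_i$ and $Sg_i$ have disjoint supports. Since $\sqrt{s^2+t^2}\le s+t-\frac12\min(s,t)$ for $s,t\ge0$,
$$N(g_i+\theta Sg_i)\le2N(g_i)-\tfrac12\sqrt{\min(a_0,a_{-1})}\,\|g_i\|_1.$$
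The right side stays bounded away from $2$, a contradiction. So that space does not solve Problem A.
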